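\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,cite}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\textbf{Global attractors and an incomplete devil's staircase in a discrete cholesteric model on a recursive lattice}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a chiral nematic model with a rotated quadrupolar interaction on a Cayley tree of infinite coordination. For the planar four-state discretization, earlier work found the linear instability of the disordered state at $t=9/16$ and explored lower temperatures numerically. We classify the orbits of this recursion at all temperatures and all values of the chirality $\Delta$. The disordered state attracts every orbit for $t\geq9/16$. For every $t<9/16$, a single invariant closed curve attracts all orbits with nonzero quadrupolar moment. The wave number is then independent of the boundary condition, and there is no chaos. As a function of $\Delta$ the wave number is a monotone devil's staircase with a step at every rational value. The staircase is incomplete at every such temperature: incommensurate structures occupy a set of positive measure. The proof uses coordinates in which the recursion preserves a partial order. The same classification holds for all sufficiently fine planar discretizations, with a threshold on the number of states that does not depend on temperature.
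\end{abstract}

\section{Introduction}

In a cholesteric liquid crystal the director winds about an axis, with a pitch set by a balance between alignment and twist \cite{deGennes}. The same balance governs Dzyaloshinskii--Moriya (DM) helimagnets and chiral clock models \cite{Huse}. If the orientations form a finite set, the pitch can lock to the lattice. On a Cayley tree, locking becomes a question about the attractors of a dissipative map. Such maps have been studied mainly by iteration \cite{YO}, and they can have strange attractors \cite{YOS}.

Nascimento, Petri and Salinas \cite{NPS} iterated a chiral nematic model with three planar axes. They found overlapping stability regions and suggested that the pitch follows a devil's staircase. De Castilho and Salinas \cite{CS} obtained staircases numerically in a six-state DM model. The closest work is that of de Castilho \cite{C}. For four planar axes, it shows that the disordered state loses linear stability at $t=9/16$ with wave number $\pm2\Delta$. Below that temperature it gives a numerical diagram, in which long periods and unresolved orbits share one label, and it warns that attractors may depend on the initial condition. In other variables the four-state map is the two-neuron ``$SO(2)$ network'' explored numerically by Pasemann, Hild and Zahedi \cite{PHZ}. Local Neimark--Sacker theory gives a small invariant circle just below the threshold, away from strong resonances, but it does not reach lower temperatures. We know of no earlier global classification for this map.

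The present work supplies that classification and extends it to fine planar grids. The main new step is an explicit invariant cone field, valid at every temperature below the threshold. Describing cones by quadratic forms is standard in hyperbolic dynamics \cite{Woj}, and partial orders are a familiar route to a unique winding rate in Frenkel--Kontorova chains \cite{BM}. All results below are analytical.

\section{Model and parameterization}

We use the model of Ref.~\cite{C}. Each site carries one of $m$ director axes $\vec n_a$, with tensor $Q_a=\frac12(3\vec n_a\vec n_a^{\,T}-I)$. A bond from a site in state $a$ to a descendant in state $b$ has energy $-J_QV_{ab}$, where
\begin{equation}
V_{ab}=Q_a:\left[R_3(\Delta)Q_bR_3^T(\Delta)\right]
\end{equation}
and $R_3(\Delta)$ is the rotation by $-\Delta$ about $\hat z$. The planar $m$-state discretization has axes in the $xy$ plane at angles $\theta_a=(a-1)\pi/m$. In that case
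\begin{equation}
V_{ab}=\frac38+\frac98\cos\left[2(\theta_a-\theta_b)+\psi\right],\qquad \psi\equiv2\Delta .
\label{eq:V}
\end{equation}

\section{Recursive-lattice formulation}

On a tree of ramification $r$, the branch partition functions obey $Z_a'=(\sum_be^{\beta J_QV_{ab}}Z_b)^r$. Let $r\to\infty$ at fixed $t=(\beta rJ_Q)^{-1}$. The normalized weights then follow the map \cite{C}
\begin{equation}
\rho_a'=\Phi(\rho)_a=\frac{\exp[(V\rho)_a/t]}{\sum_c\exp[(V\rho)_c/t]} .
\label{eq:Phi}
\end{equation}

\subsection{Planar states and classification of the orbits}

For planar states with $m\geq3$, identify $\mathbb C$ with $\mathbb R^2$ and set
\[
e_a=e^{-2i\theta_a},\qquad K=\frac9{16t},\qquad
w=se^{i\alpha}=2Ke^{i\psi}\sum_b\rho_be_b .
\]
Equation~\eqref{eq:V} gives $\rho_a'\propto\exp(w\cdot e_a)$, so the recursion closes on $w$:
\begin{equation}
w'=G(w)=e^{i\psi}F(w),\qquad F=2KM,\qquad M(w)=\nabla\ln\sum_ae^{w\cdot e_a}.
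\label{eq:G}
\end{equation}
The cycles of $G$ and $\Phi$ correspond one to one, and $w=0$ corresponds to the disordered state.

The map $F$ is the gradient of a function with positive definite Hessian, and $F(0)=0$. It is therefore a diffeomorphism onto its image, with $w\cdot F(w)>0$ for $w\neq0$. The deflection $\delta(w)=\arg[F(w)/w]\in(-\pi/2,\pi/2)$ is thus well defined. We follow the angle on the real line by $\alpha_{n+1}=\alpha_n+\psi+\delta(w_n)$ and define the wave number $q=\lim\alpha_n/n$.

\begin{theorem}
There is an integer $m_0$ such that the following holds for $m=4$ and for every $m\geq m_0$. If $t\geq9/16$, every orbit converges to the disordered state. If $0<t<9/16$, then:
\begin{enumerate}
\item[(a)] For every $\Delta$ there is a closed curve $\Gamma$, a Lipschitz graph over $\alpha$, which $G$ maps homeomorphically onto itself. It attracts every orbit with $w_0\neq0$.
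\item[(b)] The wave number exists and is the same for all $w_0\neq0$. It is continuous and nondecreasing in $\Delta$, and $|q-2\Delta|\leq\pi/m$.
\item[(c)] For every fraction $j/n$ in lowest terms, $q=2\pi j/n$ on a closed $\Delta$ interval of positive length. There each orbit with $w_0\neq0$ converges to one of finitely many cycles, all of period $n$.
\item[(d)] Every irrational value of $q/2\pi$ occurs at exactly one $\Delta$. There $\Gamma$ is $C^\infty$ and the motion on it is topologically conjugate to a rotation. Each orbit with $w_0\neq0$ approaches an orbit on $\Gamma$ exponentially fast.
\item[(e)] The values of $\Delta$ in (d) form a nowhere dense set. This set has positive Lebesgue measure in every interval on which $q$ is not constant.
\end{enumerate}
\end{theorem}

Call $\psi$ \emph{exceptional} if $m=4$ and $\psi\in\frac\pi2\mathbb Z$, and \emph{regular} otherwise. Sections~\ref{sec:four} and \ref{sec:fine} prove the high-temperature statement. For $K>1$ they also establish the following properties, in which $\mathcal U$ and $\gamma$ do not depend on $\psi$.
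\begin{enumerate}
\item[(P1)] There is a closed annulus $\mathcal U=\{s_1\leq s\leq s_2\}$, with $s_1>0$, such that $G(\mathcal U)\subset\mathcal U$. For regular $\psi$, the set $G^2(\mathcal U)$ lies in the interior of $\mathcal U$, and every nonzero orbit enters $\mathcal U$.
\item[(P2)] $G$ contracts a smooth area form on $\mathcal U$ by a factor uniformly less than one.
\item[(P3)] There is a smooth function $\gamma$ with $\gamma'>0$ such that, in the coordinates $\xi_\pm=\alpha\pm\gamma(s)$, the matrix $DG$ has nonnegative entries on $\mathcal U$. For regular $\psi$, the entries of $D(G^2)$ are positive.
\end{enumerate}
Section~\ref{sec:lock} derives (a)--(e) from these properties and the next lemma.

\subsection{Finiteness of cycles}

\begin{lemma}\label{lem:finite}
For any real matrix $V$, any $t>0$ and any $n\geq1$, the map $\Phi^n$ has finitely many fixed points.
\end{lemma}

\begin{proof}
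We use Ax's theorem \cite{Ax}: if analytic germs $y_1,\dots,y_N$ of one variable, $N\geq1$, are linearly independent over $\mathbb Q$ modulo constants, then the field $\mathbb C(y_1,\dots,y_N,e^{y_1},\dots,e^{y_N})$ has transcendence degree at least $N+1$ over $\mathbb C$. (Ref.~\cite{MB} applies this theorem to softmax layers for a different purpose.)

The fixed points form a compact real-analytic subset of the open simplex. If this set is infinite, the curve selection lemma gives a nonconstant analytic arc $\rho(x)$ in it. Put $\rho^{(j)}=\Phi^j(\rho(x))$ and $y_{ja}=\ln(\rho^{(j)}_a/\rho^{(j)}_m)$, with $j\in\mathbb Z/n\mathbb Z$. By Eq.~\eqref{eq:Phi}, $y_{j+1,a}$ is linear in $\rho^{(j)}$, and hence rational in the $e^{y_{jb}}$.

Choose a maximal subfamily $y_1,\dots,y_N$ that is independent over $\mathbb Q$ modulo constants. Since the arc is nonconstant, $N\geq1$. Every $e^{y_{jb}}$ is algebraic over $\mathbb C(e^{y_1},\dots,e^{y_N})$, and therefore so is every $y_{ja}$. The transcendence degree is then at most $N$, a contradiction.
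\end{proof}

\section{Three-state Cartesian discretization}

Lemma~\ref{lem:finite} has a quick consequence for the axes $\hat x,\hat y,\hat z$. Here $V_{12}=V_{21}=\frac38(1-3\cos2\Delta)$, and the other off-diagonal entries equal $-\frac34$, so $V$ is symmetric. We can thus use the Lyapunov function known from symmetric analog networks \cite{MW},
\[
L_n=t\sum_a\left[\rho^{(n)}_a\ln\rho^{(n)}_a+\rho^{(n+1)}_a\ln\rho^{(n+1)}_a\right]-\rho^{(n+1)}\cdot V\rho^{(n)} .
\]
Equation~\eqref{eq:Phi} gives $L_n-L_{n+1}=t\sum_a\rho_a^{(n)}\ln(\rho_a^{(n)}/\rho_a^{(n+2)})\geq0$. Since $L_n$ is bounded, Pinsker's inequality gives $\rho^{(n+2)}-\rho^{(n)}\to0$. The limit points of $\rho^{(2n)}$ then form a connected set of fixed points of $\Phi^2$, which is a single point by Lemma~\ref{lem:finite}. Every orbit therefore converges to a fixed point or a two-cycle. The unresolved points in the three-state diagram of Ref.~\cite{C} cannot represent any further modulated structure.

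\section{Planar four-state discretization}\label{sec:four}

For $m=4$, replace $w$ by $e^{i\pi/4}w/\sqrt2$ and write the new variable as $w=X+iY$. The four exponents become $\pm X\pm Y$, and their sum of exponentials factorizes. Equation~\eqref{eq:G} becomes
\begin{equation}
G=e^{i\psi}F,\qquad F(w)=f(X)+if(Y),\qquad f(X)=K\tanh X .
\label{eq:G4}
\end{equation}

\subsection{Trapping annulus and area contraction}

The function $u\mapsto f(\sqrt u)^2$ is increasing, strictly concave and zero at the origin. Hence
\begin{equation}
f(s)\leq|F(w)|\leq\sqrt2\,f(s/\sqrt2).
\label{eq:radial}
\end{equation}
Equality holds on the left only on the axes, and on the right only on the diagonals. For $K\leq1$ the upper bound forces every orbit to zero.

From now on let $K>1$, and let $X_*>0$ solve $f(X_*)=X_*$. By Eq.~\eqref{eq:radial}, the annulus $\mathcal U=\{X_*\leq s\leq\sqrt2X_*\}$ is mapped into itself, and every nonzero orbit approaches it.

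Only eight points of $\mathcal U$ are sent to $\partial\mathcal U$: the four \emph{corners} $(\pm X_*,\pm X_*)$ and the points $(\pm X_*,0)$, $(0,\pm X_*)$. All eight are fixed by $F$. If $w\in\mathcal U$ and $G^2(w)\in\partial\mathcal U$, then $w$ and $G(w)=e^{i\psi}w$ both belong to this set and have the same modulus. This requires $\psi$ to be exceptional. For regular $\psi$, therefore, $G^2$ maps a neighborhood of $\mathcal U$ into the interior of $\mathcal U$, which proves (P1).

The function $\ln\cosh\sqrt u$ is concave and vanishes at zero, so $\cosh X\cosh Y\geq\cosh s$. On $\mathcal U$ this gives (P2):
\[
\det DG=\frac{K^2}{\cosh^2X\cosh^2Y}\leq\frac{K^2}{\cosh^2X_*}=\left(\frac{X_*}{\sinh X_*}\right)^2<1 .
\]

For exceptional $\psi$ the rotation commutes with $F$, and $F^n(w)$ converges to $X_*(\operatorname{sgn}X+i\operatorname{sgn}Y)$. Thus $q=\psi$, and every nonzero orbit converges to a cycle through some of the eight points. We may take $\Gamma$ to be the square $\max(|X|,|Y|)=X_*$.

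\subsection{Invariant cone field}

Write $u=X^2$, $v=Y^2$ and $u_*=X_*^2$, and define
\begin{equation}
h=\frac{u_*+K^2-K}2,\qquad \sigma(u)=\frac{Xf'(X)}{f(X)}=\frac{2X}{\sinh2X}.
\end{equation}
Since $\sigma_*\equiv\sigma(u_*)=K-u_*/K$, we have
\begin{equation}
h>0,\qquad \eta\equiv u_*-h=\frac K2(1-\sigma_*)>0 .
\label{eq:eta}
\end{equation}
For a tangent vector $\tau$ at $w$, consider the quadratic form
\begin{equation}
\Omega_w(\tau)=(X\tau_2-Y\tau_1)^2-h|\tau|^2 .
\end{equation}
It is positive when the line through $w$ along $\tau$ misses the disk of radius $\sqrt h$. In polar coordinates $\Omega=s^2(s^2-h)\,d\alpha^2-h\,ds^2$, so on $\mathcal U$
\begin{equation}
\Omega=s^2(s^2-h)\,d\xi_+\,d\xi_-,\qquad \xi_\pm=\alpha\pm\arccos\frac{\sqrt h}s .
\label{eq:null}
\end{equation}

Let $\lambda=f(X)f(Y)f'(X)f'(Y)/(XY)>0$, extended to the axes by continuity. In the following difference the terms in $\tau_1\tau_2$ cancel:
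\begin{equation}
\lambda^{-1}\Omega_{F(w)}(DF\,\tau)-\Omega_w(\tau)=W(v,u)\,\tau_1^2+W(u,v)\,\tau_2^2 .
\label{eq:identity}
\end{equation}
Here $W(u,v)=\sigma(v)A(u)-(u-h)$ and, with $\kappa=h/K^2$,
\begin{equation}
A(u)=\frac u{\sigma(u)}\left[1-\frac h{f(X)^2}\right]
=(1-\kappa)X\sinh X\cosh X-\kappa X\coth X .
\label{eq:A}
\end{equation}

\begin{lemma}\label{lem:cone}
If $u,v\geq0$ and $u+v\leq2u_*$, then $W(u,v)\geq0$, with equality only at $u=v=u_*$.
\end{lemma}

\begin{proof}
We first bound $h$. For $X>0$,
\[
X^2+X\sinh X\cosh X-2\sinh^2X=\sum_{n\geq3}\left(\frac n2-1\right)\frac{(2X)^{2n}}{(2n)!}>0 ,
\]
which is a known Wilker-type inequality. Dividing by $\sinh^2X$ and using $K=X_*\coth X_*$, we find
\begin{equation}
2(K^2-h)=\frac{X_*^2}{\sinh^2X_*}+X_*\coth X_*>2 .
\label{eq:wilker}
\end{equation}
In particular $0<\kappa<1$.

The function $X\sinh X\cosh X$ is a power series in $u$ with nonnegative coefficients, and $X\coth X=1+2\sum_{n\geq1}u/(u+n^2\pi^2)$ is concave in $u$. Hence $A$ is convex. The function $\sigma(u)=\prod_{n\geq1}(1+4u/n^2\pi^2)^{-1}$ is strictly decreasing and log-convex, hence convex.

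\emph{Case $u\geq h$.} From $2X_*\coth2X_*=K+u_*/K$ and Eq.~\eqref{eq:eta},
\[
c\equiv-\frac{\sigma'(u_*)}{\sigma_*}=\frac{2X_*\coth2X_*-1}{2u_*}=\frac h{Ku_*},\qquad
c\eta=\frac{h(1-\sigma_*)}{2u_*}\in\left(0,\tfrac12\right).
\]
The product $\sigma A=u-hu/f^2$ equals $\eta$ at $u_*$. Since $d\ln(u/f^2)/du=(1-\sigma)/u$, its derivative there is $1-2c\eta$. It follows that $\sigma_*A'(u_*)=1-c\eta$. With $d=u-u_*$, convexity gives
\[
\sigma_*A(u)\geq\eta+(1-c\eta)d,\qquad
\frac{\sigma(v)}{\sigma_*}\geq\frac{\sigma(u_*-d)}{\sigma_*}\geq1+cd .
\]
Both lower bounds are positive because $d\geq-\eta$. Multiplying them and subtracting $u-h=\eta+d$ yields
\[
W(u,v)\geq c(1-c\eta)\,d^2 .
\]
If $d=0$ and $v<u_*$, then $\sigma(v)>\sigma_*$, so again $W>0$.

\emph{Case $u<h$.} If $A(u)\geq0$, then $W>0$. Otherwise $\sigma(v)\leq1$ gives $W\geq A(u)-u+h$. We insert $X\sinh X\cosh X\geq u+\frac23u^2$ and $X\coth X\leq1+u/3$ in Eq.~\eqref{eq:A} and minimize over $u$:
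\[
W\geq\frac23(1-\kappa)u^2-\frac43\kappa u+h-\kappa
\geq\kappa\left[K^2-1-\frac23\,\frac\kappa{1-\kappa}\right].
\]
By Eq.~\eqref{eq:wilker}, $\kappa/(1-\kappa)=h/(K^2-h)<h<K^2-1$. Hence $W>0$.
\end{proof}

Equations~\eqref{eq:null} and \eqref{eq:identity} now show that $DF$ maps the open quadrant $d\xi_\pm>0$ into itself or into its negative. The vector $iw$ lies in this quadrant, and its image has $|F|^2d\alpha'=Xf(X)f'(Y)+Yf(Y)f'(X)>0$. The quadrant is therefore preserved. So $DF$ has nonnegative entries in the coordinates $\xi_\pm$, and Lemma~\ref{lem:cone} makes them positive except at the corners.

The rotation $e^{i\psi}$ acts on $\xi_\pm$ as a translation. For regular $\psi$, the points $w$ and $G(w)$ cannot both be corners. Then $D(G^2)$ is the product, in some order, of a positive matrix and an invertible nonnegative one, and so it is positive. This proves (P3).

\subsection{Ordered region}\label{sec:ordered}

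Along each ray, $|F(w)|/|w|$ decreases strictly from $K$ to $0$. The equation $|F(w)|=|w|$ therefore defines a closed curve. A nonzero fixed point with no advance of $\alpha$ is a point of this curve with $\psi=-\delta(w)$. Since $\delta$ is odd under $Y\to-Y$, such a point exists exactly when
\begin{equation}
|\Delta|\leq\Delta_0(t)=\frac12\max\left\{\delta(w):\ w\neq0,\ |F(w)|=|w|\right\}.
\label{eq:Delta0}
\end{equation}
We have $\Delta_0>0$, because $\delta$ vanishes only on the axes and diagonals. Once the theorem is proved, Eq.~\eqref{eq:Delta0} is the exact extent of the step $q=0$.

Near the threshold, $F(w)/w=K[1-s^2(3+e^{-4i\alpha})/12+O(s^4)]$. On the curve, $\delta=(K-1)\sin4\alpha/(3+\cos4\alpha)+O((K-1)^2)$, and so
\[
\Delta_0=\frac{K-1}{4\sqrt2}+O\left((K-1)^2\right).
\]
Since $F$ preserves each octant, $\Delta_0<\pi/8$. As $t\to0$ the curve recedes to infinity and $\arg F\to\pi/4$ for each fixed $\alpha\in(0,\pi/4)$. Hence $\Delta_0\to\pi/8$.

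\section{Finer planar discretizations}\label{sec:fine}

For large $m$ we take $\gamma(s)=\ln s$ and the area form $d\ln s\wedge d\alpha$. Rotate the frame so that $w=s>0$. The states become $e_a=e^{i\vartheta_a}$, equally spaced with an arbitrary offset, with probabilities $p_a\propto e^{s\cos\vartheta_a}$.

The derivative of $M=|M|e^{i\delta}$ is the covariance matrix $\chi$ of $e_a$. It acts as $\chi\tau=\frac12(P\tau-N\bar\tau)$, where
\begin{equation}
P=1-|M|^2=\tfrac12\sum_{a,b}p_ap_b|e_a-e_b|^2,\qquad
N=\tfrac12\sum_{a,b}p_ap_b|e_a-e_b|^2e_ae_b .
\label{eq:PN}
\end{equation}
Put $\mu=\mu_1+i\mu_2=e^{-i\delta}N/P$ and $\zeta=\ln w$. Then $d\ln F=\frac{sP}{2|M|}(e^{-i\delta}d\zeta-\mu\,d\bar\zeta)$. In the coordinates $\xi_\pm$ this reads
\begin{equation}
DF=\frac{sP}{2|M|}
\begin{pmatrix}\cos\delta-\mu_2&\mu_1+\sin\delta\\ \mu_1-\sin\delta&\cos\delta+\mu_2\end{pmatrix},
\qquad \mathcal J\equiv\det DF=\frac{s^2\det\chi}{|M|^2}.
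\label{eq:DF}
\end{equation}
Neither expression contains $K$ or $\psi$.

\begin{lemma}\label{lem:fine}
There is an $m_0$ such that $|\mu_2|<\cos\delta$, $|\sin\delta|<\mu_1$ and $\mathcal J<1$ for all $m\geq m_0$ and all $w\neq0$.
\end{lemma}

\begin{proof}
\emph{Large $s$.} By Eq.~\eqref{eq:PN}, $N/P$ is an average of $e_ae_b$ with weights $|e_a-e_b|^2e^{s(\cos\vartheta_a+\cos\vartheta_b)}$. Fix $0<\epsilon<1$. The pairs with an angle outside $[-\epsilon,\epsilon]$ have total weight at most $4m^2e^{s(1+\cos\epsilon)}$. For large $m$, the pairs with $\vartheta_a,-\vartheta_b\in[\epsilon/8,\epsilon/4]$ have total weight at least $c_\epsilon m^2e^{2s\cos(\epsilon/4)}$, with $c_\epsilon>0$. Since $2\cos(\epsilon/4)>1+\cos\epsilon$, we get $N/P\to1$ as $\min(m,s)\to\infty$, uniformly in the offset. The same comparison for single angles gives $M\to1$. Thus $\delta\to0$, $\mu\to1$ and $P\to0$.

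To bound $\mathcal J$, let $E_a=s(\max_b\cos\vartheta_b-\cos\vartheta_a)$. For $E\geq0$, let $n(E)\geq1$ be the number of states with $E_a\leq E$. These are the states in the arc $|\vartheta|\leq\Theta(E)$, where
\[
\sin^2\frac{\Theta(E)}2=\min\left\{1,\ \min_b\sin^2\frac{\vartheta_b}2+\frac E{2s}\right\}.
\]
From $\Theta/\pi\leq\sin(\Theta/2)\leq\Theta/2$ we obtain $\Theta(2E)\leq3\Theta(E)$. Hence $n(2E)\leq3[n(E)+1]\leq6n(E)$. Integrating against $e^{-E}dE$ gives $\sum_ae^{-E_a/2}\leq6\sum_ae^{-E_a}$. Since $E^2e^{-E/2}\leq16/e^2$, it follows that $s^2\operatorname{Var}(\cos\vartheta)\leq\langle E^2\rangle<13$. Therefore
\[
\mathcal J\leq\frac{s^2\operatorname{Var}(\cos\vartheta)\operatorname{Var}(\sin\vartheta)}{|M|^2}\leq\frac{13P}{|M|^2}\to0 .
\]
All three inequalities thus hold for $s\geq s_0$ and $m\geq m_1$, with suitable constants $s_0$ and $m_1$.

\emph{Bounded $s$.} The Fourier expansion of $e^{s\cos\vartheta}$ gives
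\[
\Big|\frac1m\sum_ae^{ik\vartheta_a+s\cos\vartheta_a}-I_k(s)\Big|\leq\sum_{j\neq0}I_{|k+jm|}(s),\qquad k=0,1,2 ,
\]
where $I_n$ is the modified Bessel function. Since $I_n(s)\leq(s/2)^ne^{s^2/4}/n!$, the right side is at most $\epsilon_ms^4$ on $(0,s_0]$, with $\epsilon_m\to0$. So $\delta$, $\mu$ and $\mathcal J$ differ by $O(\epsilon_ms^3)$ from their values for a continuous planar director.

In the continuous case $M=B(s)\equiv I_1(s)/I_0(s)$ and $\chi=\operatorname{diag}(B',B/s)$. Consequently
\[
\delta_\infty=0,\qquad \mathcal J_\infty=\frac{sB'}B,\qquad \mu_\infty=\frac{1-\mathcal J_\infty}{1+\mathcal J_\infty}.
\]
Here $B'>0$, because it is a variance. Also $B/s=\sum_k2/(s^2+j_k^2)$, where the $j_k$ are the positive zeros of the Bessel function $J_0$. Hence $c_0\leq\mathcal J_\infty\leq1-c_0s^2$ on $(0,s_0]$ for some $c_0>0$. These margins exceed the errors once $m$ is large.
\end{proof}

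Lemma~\ref{lem:fine} gives (P3) directly, and (P2) on any compact annulus. It also gives $\partial_s|M|=\frac P2(\cos\delta-\mu_1)<\frac12$. Thus $|F(w)|<K|w|$ for $w\neq0$, and every orbit tends to zero when $K\leq1$.

For $K>1$ the origin is repelling, because $DF(0)=KI$ in Cartesian coordinates. Moreover $0<|F(w)|<2K$ for $w\neq0$. Property (P1) therefore holds with $s_2=2K$ and $s_1$ small enough.

\section{Invariant curve and lock-in}\label{sec:lock}

Let $K>1$. In the coordinates $\xi=(\xi_+,\xi_-)$, the universal cover of $\mathcal U$ is a convex strip. Write $\xi\preceq\xi'$ for the componentwise order, $\xi\ll\xi'$ when both inequalities are strict, and $\mathbf 1=(1,1)$. Integrating (P3) along segments shows that the lift of $G$ preserves $\preceq$. For regular $\psi$, the map $G^2$ sends distinct ordered points to strictly ordered ones. In addition,
\begin{equation}
G_{\psi+\epsilon}(\xi)=G_\psi(\xi)+\epsilon\mathbf 1,\qquad G(\xi+2\pi\mathbf 1)=G(\xi)+2\pi\mathbf 1 .
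\label{eq:shift}
\end{equation}
We use the classical theory of circle maps as presented in Ref.~\cite{KH}.

\subsection{The attractor and its wave number}

The two boundary lines of the strip are totally ordered, and so are all their images. Each image is therefore a graph on which $\gamma(s)$ is a $1$-Lipschitz periodic function of $\alpha$. The sets $G^n(\mathcal U)$ are the nested regions between two such graphs, and their areas tend to zero by (P2). The graphs thus converge uniformly to one totally ordered Lipschitz graph,
\[
\Gamma=\bigcap_{n\geq0}G^n(\mathcal U).
\]
As $G$ is injective, it restricts to an orientation-preserving homeomorphism $g$ of $\Gamma$. For regular $\psi$, (P1) shows that $\Gamma$ attracts every nonzero orbit. The exceptional case was solved in Sec.~\ref{sec:four}. This proves (a).

The strip has finite width. There is thus an integer $\ell$, independent of $\psi$, such that $\xi'-2\pi\ell\mathbf 1\preceq\xi\preceq\xi'+2\pi\ell\mathbf 1$ whenever the angles of $\xi$ and $\xi'$ differ by at most $\pi$. Iteration preserves these inequalities. Comparison with an orbit of $g$ then gives
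\[
|\alpha_n-\alpha_0-nq|\leq2\pi(\ell+2)
\]
for all orbits in $\mathcal U$, where $q/2\pi$ is the rotation number of $g$. Hence $q$ is common to all nonzero orbits. For a fixed initial point it is a uniform limit of continuous functions of $\psi$, so it is continuous.

Equation~\eqref{eq:shift} and induction give $G^n_{\psi+\epsilon}(\xi)\succeq G^n_\psi(\xi)+\epsilon\mathbf 1$ for $\epsilon>0$ and $n\geq1$. Thus $q$ is nondecreasing. When $\psi\in\frac\pi m\mathbb Z$, the map $G$ permutes the mirror rays of the state set. On these rays $\delta=0$, so $q=\psi$. Monotonicity now gives $|q-\psi|\leq\pi/m$, which completes (b).

\subsection{Normal contraction}

Let $\psi$ be regular. By (P3), $D(G^2)$ is a positive matrix on the compact invariant set $\Gamma$. The cone criterion \cite{Ruelle} then gives a continuous invariant splitting $E^c\oplus E^s$, with
\[
\|DG^n|_{E^s}\|\leq C\nu^n\|DG^n|_{E^c}\|,\qquad \nu<1 .
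\]
The line $E^c$ is the intersection of the forward images of the cones $d\xi_+d\xi_-\geq0$. By (P2), the product of the two norms decays exponentially. Hence $\|DG^n|_{E^s}\|$ also decays exponentially.

The limiting directions of chords of $\Gamma$ lie in these cones, and they are invariant under $DG$ and its inverse. They must therefore coincide with $E^c$. So $\Gamma$ is a $C^1$ curve tangent to $E^c$.

We now use the invariant manifold theorem \cite{HPS} in the following form. Suppose that a smooth local diffeomorphism restricts to a diffeomorphism of a compact $C^1$ curve, and that an invariant transverse bundle satisfies
\begin{equation}
\|DG^n|_{E^s}\|\leq C\nu^n\min\left(1,\|DG^n|_{T\Gamma}\|^k\right),\qquad \nu<1 .
\label{eq:NH}
\end{equation}
Then the curve is $C^k$, and it continues to a $C^k$ family of invariant curves under smooth changes of a parameter. Moreover, every nearby orbit approaches an orbit on the curve exponentially fast. We have just verified Eq.~\eqref{eq:NH} for $k=1$.

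\subsection{Commensurate structures}

By (b), the set where $q=2\pi j/n$ is a nonempty closed interval. Take a regular $\psi$ in it. Every orbit of $g$ converges to a cycle of period $n$. By the preceding subsection, so does every nonzero orbit of $G$. Lemma~\ref{lem:finite} shows that there are finitely many such cycles.

Let $H_\psi=G^n_\psi-2\pi j\mathbf 1$. By Lemma~\ref{lem:finite}, some $\xi\in\Gamma$ is not fixed by $H_\psi$. Since $\Gamma$ is totally ordered, $H_\psi(\xi)$ and $\xi$ are comparable. Suppose $H_\psi(\xi)\preceq\xi$. After replacing $\xi$ by $G^2(\xi)$, we have $H_\psi(\xi)\ll\xi$. This strict inequality persists for $\psi'$ near $\psi$, and iterating it gives $q(\psi')\leq2\pi j/n$. By monotonicity, $q$ is constant just to the right of $\psi$. The opposite inequality gives a step to the left.

If $\psi$ is exceptional, the orbits were described in Sec.~\ref{sec:four}. The step is then a translate of the interval in Eq.~\eqref{eq:Delta0}, because $F$ commutes with quarter turns. This proves (c).

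\subsection{Incommensurate structures}

Let $q/2\pi$ be irrational, so that $\psi$ is regular. The $C^1$ diffeomorphism $g$ is uniquely ergodic, and $n^{-1}\ln(g^n)'$ converges uniformly to a constant. This constant is zero, since $\int_0^{2\pi}(g^n)'\,d\alpha=2\pi$. Equation~\eqref{eq:NH} therefore holds for every $k$, and $\Gamma$ is $C^\infty$. By Denjoy's theorem, $g$ is conjugate to a rotation.

Given $\epsilon>0$ and $\xi\in\Gamma$, this conjugacy provides integers $n\geq1$ and $j$ with
\[
\xi+(2\pi j-\epsilon)\mathbf 1\preceq G^n_\psi(\xi)\preceq\xi+2\pi j\mathbf 1 .
\]
The second inequality and irrationality give $q(\psi)<2\pi j/n$. The first gives $G^n_{\psi+\epsilon}(\xi)\succeq\xi+2\pi j\mathbf 1$, and hence $q(\psi+\epsilon)\geq2\pi j/n$. In the same way $q(\psi-\epsilon)<q(\psi)$. This proves (d). Together with (c), it shows that the steps are dense, so the incommensurate set is nowhere dense.

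An interval on which $q$ is not constant contains an interior point $\psi_1$ with irrational $q/2\pi$. Apply the invariant manifold theorem at $\psi_1$ with $k=5$. The continued curves are invariant and lie in $\mathcal U$, so they are the curves $\Gamma$. Near $\psi_1$ the maps $g$ thus form a $C^5$ family of circle diffeomorphisms, whose rotation number is not constant by (d). Herman's theorem \cite{Herman} states that along a $C^1$ path of $C^3$ circle diffeomorphisms with nonconstant rotation number, the parameters with irrational rotation number have positive Lebesgue measure. This proves (e) and completes the proof of the theorem.

\section{Thermodynamic interpretation}

Ref.~\cite{C} notes that competing attractors would have to be compared through a free energy. For the discretizations covered by the theorem, no such comparison is needed to fix the pitch. Every boundary condition that is uniform on the last generation and has $w_0\neq0$ produces the same $q$ deep inside the tree. Several cycles can coexist on a step, but they share one period and one wave number. The pitch changes continuously with $\Delta$ and shows no hysteresis. These are statements about the recursion; we do not construct a bulk free energy or treat nonuniform boundary conditions.

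Some restriction on $m$ is necessary. For three planar axes and $\Delta=0$, Eq.~\eqref{eq:Phi} is the mean-field three-state Potts map. It has ordered fixed points above the linear threshold \cite{NPS}, so even the high-temperature statement fails.

\section{Conclusions}

The planar four-state recursion preserves a partial order on an attracting annulus at every temperature below $9/16$. This determines its long-time behavior throughout the $(t,\Delta)$ plane. The linear threshold is a global one, the wave number below it is unique, and the ordered region has the exact boundary \eqref{eq:Delta0}. The unresolved region of the earlier diagram consists of locked structures with rational $q/2\pi$ and a positive-measure set of quasiperiodic ones. It contains no chaotic orbits.

The same picture holds for all sufficiently fine planar grids, and their staircases converge to the line $q=2\Delta$ uniformly in temperature below the threshold. We have not computed $m_0$, and the range $5\leq m<m_0$ remains open. The non-planar four-state set and trees of finite ramification are also outside the theorem.

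\end{document}
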